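\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{tikz}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A doubling argument for quark confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee proved that a lattice gauge theory whose correlations decay
exponentially in cubes, uniformly over boundary conditions, has unbroken center
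symmetry and obeys Wilson's area law. This note gives a short, self-contained
proof. The iterated couplings of the original argument are replaced by one
inequality: in a slab, doubling the distance to the boundary squares the
influence of the boundary, up to a polynomial factor. The gauge group need not
be connected, and decay is needed only in cubes of a single size. The companion
theorem, that unbroken center symmetry implies confinement, is proved along the
way.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Lattice gauge theories turn the confinement of quarks into a question about
random matrices attached to the edges of $\zz^d$. According to
Wilson~\cite{wilson74}, the signature of confinement is the \emph{area law}: the
expected trace of the product of these matrices around a rectangle is
exponentially small in the area of the rectangle. Osterwalder and
Seiler~\cite{os78} established this at strong coupling. At weak coupling there
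are only a few results above dimension two, such as that of G\"opfert and
Mack~\cite{gm82} for three-dimensional $U(1)$ theory, and so it is useful to know
which other properties of a theory force the area law.

One such property, suggested by the work of 't~Hooft~\cite{thooft78}, is that the
symmetry coming from the center of the gauge group is unbroken. Durhuus and
Fr\"ohlich~\cite{df80} combined this symmetry with a decomposition of the lattice
into slabs of thickness one, and deduced the area law from exponential decay of
correlations in those slabs. Their criterion was recently verified in the
't~Hooft regime by Cao, Nissim and Sheffield~\cite{cns25}.
Chatterjee~\cite{chatterjee21} gave a definition of unbroken center symmetry
using slabs of any thickness, and showed that it implies confinement. His main
theorem derives both unbroken center symmetry and the area law from exponential
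decay of correlations in cubes under arbitrary boundary conditions.

The difficulty in that theorem is that the hypothesis is about cubes, whereas the
conclusion requires control of an infinite slab. In~\cite{chatterjee21} the gap
is bridged in eight sections (Sections 4--11). These construct paths in the gauge
group, prove a stability estimate for optimal couplings, couple two theories in a
cube in a measurable way, build local and global update maps on couplings in a
slab, and pass to a limit of infinitely many updates. A separate proof of the
perimeter law is then needed to finish. We are not aware of another proof in the
literature.

The purpose of this note is to prove the same theorem using only conditional
expectations. Let $\phi(r)$ be the largest effect that the configuration at
horizontal distance $r$ can have on a local observable, in a slab of
thickness~$N$. Changing one boundary edge multiplies the measure by a local
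function, so $\phi(2r)$ is at most a sum of $O(r^{d-1})$ covariances between
local functions at distance $2r$. Two such functions can be averaged separately
in two boxes of radius $r$, and each averaging gains a factor $\phi(r)$.
Therefore
\[
\phi(2r)\le Cr^{d-1}\phi(r)^2,
\]
with $C$ independent of $N$. Decay in cubes makes $\phi(N)$ very small when $N$
is large, and repeated squaring then gives exponential decay in the slab.

Several ingredients are borrowed. The definitions, the statements and the
reduction to a slab in Section~\ref{proof1} are from~\cite{chatterjee21}; our
only real change to the reduction is to work with matrices instead of their
entries. The principle that enough mixing at one scale gives exponential mixing
at all scales is due, in various forms, to Dobrushin and
Shlosman~\cite{ds85,ds87}, Simon~\cite{simon80} and Lieb~\cite{lieb80}, and for
conditions on cubes to Martinelli and Olivieri~\cite{mo94}. Writing a change of
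boundary condition as a covariance is standard in that literature, and squaring a
bound when the scale doubles is a familiar device in multiscale arguments. The
closest precedent for Sections~\ref{bdrysec} and~\ref{doublingsec} is the work of
Martinelli~\cite{martinelli00}, who obtained finite size conditions for compact
spins from the Markov property by an elementary argument of Simon--Lieb type. We
claim no novelty for these devices. The point here is that a very small
selection of them proves the confinement theorem in full. No result from any of
these papers is used below.

\section{Definitions and results}\label{resultsec}

We recall the setting of~\cite{chatterjee21} and then state the two theorems,
keeping the numbers that they have there.

\subsection{Lattice gauge theories}
Fix integers $n\ge1$ and $d\ge2$, a real number $\beta$, and a closed subgroup
$G$ of $U(n)$. In contrast with~\cite{chatterjee21}, $G$ is allowed to be
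disconnected. A configuration $\omega$ attaches a matrix $\omega_e\in G$ to each
nearest-neighbor edge $e$ of $\zz^d$, oriented from its lower to its upper
endpoint; the reversed edge carries $\omega_e^{-1}$. The configurations form a
compact metrizable space $\Omega$. For a plaquette (unit square) $p$, let
$\omega_p$ be the ordered product of the four matrices around $p$.

A \emph{box} is a set $B=[a_1,b_1]\times\cdots\times[a_d,b_d]\subseteq\rr^d$ with
integers $a_i<b_i$, and a \emph{cube} is a box with equal sides. Among the edges
contained in $B$, those lying in a face of $B$ form the set $\partial B$ of
\emph{boundary edges}, and the others form the set $B^\circ$ of \emph{interior
edges}. Put
\[
H_B(\omega):=-\sum_{p\subseteq B}\Re\tr(\omega_p).
\]
For $\delta\in\Omega$, let $\mu_{B,\delta}$ be the law of the configuration that
equals $\delta$ off $B^\circ$, and has density proportional to $e^{-\beta H_B}$
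with respect to normalized product Haar measure on $B^\circ$. We write
$\avg{\cdot}_{B,\delta}$ and $\cov_{B,\delta}$ for expectation and covariance
under this law, and $\avg{f}_B$ for the function
$\delta\mapsto\avg{f}_{B,\delta}$. All functions are bounded and measurable. A
\emph{function on $B$} is one that depends only on the edges contained in $B$.
If $f$ is a function on $B$, then $\avg{f}_B$ depends only on the edges in
$\partial B$.

A \emph{Gibbs measure} is a probability measure on $\Omega$ whose expectation
$\avg{\cdot}$ satisfies, for every box $B$,
\begin{equation}\label{markov}
\avg{fg}=\avg{\avg{f}_B\,g}\quad
\text{whenever $g$ does not depend on the edges in $B^\circ$.}
\end{equation}
A plaquette that contains an edge of $B^\circ$ lies in $B$. Hence \eqref{markov}
also holds under $\mu_{\Lambda,\delta}$ for any box $\Lambda\supseteq B$. This is
the Markov property.

Each edge belongs to $2(d-1)$ plaquettes, and $|\Re\tr(\omega_p)|\le n$. So
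altering the matrix on one edge multiplies $e^{-\beta H_B}$ by a factor in
$[1/A,A]$, where
\[
A:=e^{4(d-1)n|\beta|}.
\]

\subsection{Wilson loops and area law}
Let $\pi$ be an irreducible unitary representation of $G$ of finite dimension
$m$. The \emph{Wilson loop variable} of a loop $\ell$ with successive directed
edges $u_1,\ldots,u_k$ is
\[
W_\ell:=\tr(\pi(\omega_{u_1})\cdots\pi(\omega_{u_k})).
\]
We say that the \emph{area law} holds if there are $C_1,C_2>0$ such that
\begin{equation}\label{arealaw}
|\avg{W_\ell}|\le C_1e^{-C_2RT}
\end{equation}
for every Gibbs measure and every rectangular loop $\ell$ with sides $R$ and $T$.

\subsection{Center symmetry and confinement}
Think of the first coordinate as height. For positive integers $N$ and $R$, let
\[
S:=[0,N]\times\rr^{d-1},\qquad S_R:=[0,N]\times[-R,R]^{d-1}.
\]
A \emph{Gibbs measure on the slab $S$ with boundary condition $\delta$} is a law
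for the matrices on the edges of $S$ that agrees with $\delta$ on the top and
bottom faces, and satisfies \eqref{markov} for all boxes $B\subseteq S$.

Given $\zeta$ in the center of $G$, the \emph{center transform} $\tau$ multiplies
$\omega_e$ by $\zeta$ for every edge $e$ going from height $0$ to height $1$. A
plaquette contains either none of these edges or two of them, traversed in
opposite directions. Thus $\tau$ preserves each $\omega_p$, as well as Haar
measure, and so
\begin{equation}\label{equivariance}
\avg{f}_{B,\tau\delta}=\avg{f\circ\tau}_{B,\delta}.
\end{equation}
In particular, $\tau$ maps Gibbs measures on $S$ to Gibbs measures on $S$ with
the same boundary condition.

\begin{defn}\label{csdef}
The theory has unbroken center symmetry if there is an $N\ge1$ for which all
Gibbs measures on $S$, with all boundary conditions, are invariant under all
center transforms.
\end{defn}

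\begin{thm}[Chatterjee~\cite{chatterjee21}]\label{main1}
Assume that center symmetry is unbroken and that $\pi$ is nontrivial on the
center of $G$. Then there is a real-valued function $V$, with $V(R)\to\infty$ as
$R\to\infty$, such that $|\avg{W_\ell}|\le e^{-V(R)T}$ for every Gibbs measure on
$\zz^d$ and every rectangular loop $\ell$ with sides $R\le T$.
\end{thm}

\subsection{Correlation decay and area law}
A real function is \emph{local, supported on the edge $e$}, if it depends only on
the edges of the plaquettes containing $e$. For two local functions, $\dist(f,g)$
is the Euclidean distance between the midpoints of the supporting edges.

\begin{defn}\label{decaydef}
The theory has exponential decay of correlations under arbitrary boundary
conditions if there are $K_1,K_2>0$ such that
\[
|\cov_{B,\delta}(f,g)|\le K_1e^{-K_2\dist(f,g)}
\]
for all cubes $B$, all $\delta$, and all local functions $f,g$ on $B$ that take
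values in $[-1,1]$ and are supported on (interior or boundary) edges of $B$.
\end{defn}

\begin{thm}[Chatterjee~\cite{chatterjee21}]\label{main2}
Exponential decay of correlations under arbitrary boundary conditions implies
unbroken center symmetry. If, in addition, $\pi$ is nontrivial on the center of
$G$, then the area law \eqref{arealaw} holds.
\end{thm}

Theorem~\ref{main1} is proved in Section~\ref{proof1}. The main result,
Theorem~\ref{main2}, is proved in Section~\ref{proof2}, after two short sections
of preparation.

\section{Proof of Theorem \ref{main1}}\label{proof1}

Choose $\zeta$ in the center of $G$ with $\pi(\zeta)\ne I$, and let $\tau$ be the
corresponding center transform. Schur's lemma gives $\pi(\zeta)=cI$ with $c\ne1$.
Take any $N\ge1$, let $e_1,\ldots,e_N$ be the edges of the straight path from the
origin to $(N,0,\ldots,0)$, and define
\[
P:=\pi(\omega_{e_1})\cdots\pi(\omega_{e_N}),\qquad
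\ve(R):=\sup_{\delta\in\Omega}\|\avg{P}_{S_R,\delta}\|,
\]
where $\|\cdot\|$ is the operator norm. Note that $P\circ\tau=cP$, and that
$\ve(R)\le1$ because $P$ is unitary. Both theorems rest on the following bound.

\begin{lmm}\label{stacklmm}
For every Gibbs measure on $\zz^d$ and every rectangular loop $\ell$ with sides
$R$ and $T$, we have $|\avg{W_\ell}|\le m\,\ve(R)^{\lfloor T/N\rfloor}$.
\end{lmm}

\begin{proof}
Symmetries of the lattice map Gibbs measures to Gibbs measures. We may therefore
assume that $\ell$ starts at the origin with $T$ upward steps, and that the
opposite side lies in the hyperplane $z_2=R$. Let $q:=\lfloor T/N\rfloor$. For
$1\le i\le q$, let $B_i$ and $P_i$ be the translates of $S_R$ and $P$ upward by
$(i-1)N$. Then $W_\ell=\tr(P_1\cdots P_qU)$, where the unitary matrix $U$
involves no interior edge of any $B_i$. The boxes $B_i$ have disjoint interiors,
so $q$ applications of \eqref{markov} give
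\[
\avg{W_\ell}=\bigl\langle\tr\bigl(\avg{P_1}_{B_1}\cdots\avg{P_q}_{B_q}U\bigr)\bigr\rangle.
\]
The matrix inside the trace has norm at most $\ve(R)^q$, and $|\tr M|\le m\|M\|$
for any $m\times m$ matrix $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $N$ be as in Definition~\ref{csdef}. We claim that $\ve(R)\to0$. Otherwise
there are $R_k\to\infty$ and $\delta_k$ for which
$\|\avg{P}_{S_{R_k},\delta_k}\|$ stays bounded away from zero. By compactness, we
may assume that $\delta_k\to\delta$ and that $\mu_{S_{R_k},\delta_k}$ converges
weakly to some $\mu$. Then $\int P\,d\mu\ne0$. If $f$ is continuous, so is
$\avg{f}_B$, and hence \eqref{markov} passes to the limit for each box
$B\subseteq S$. So the restriction of $\mu$ to $S$ is a Gibbs measure with
boundary condition $\delta$. Its invariance under $\tau$ gives
$\int P\,d\mu=c\int P\,d\mu$, a contradiction.

Now put $V(R):=-\log m$ for $R<N$, and
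\[
V(R):=-\log m+\frac{1}{2N}\min\{R,-\log\ve(R)\}\quad\text{for }R\ge N.
\]
Then $V(R)\to\infty$. The required bound follows from Lemma~\ref{stacklmm}, since
$m\le m^T$, and $\lfloor T/N\rfloor\ge T/(2N)$ when $T\ge N$.
\end{proof}

\section{Changing the boundary condition}\label{bdrysec}

The next lemma bounds the influence of a boundary by covariances. Let
\[
L:=2d^2\,3^{d-1}A^2.
\]

\begin{lmm}\label{bdrylmm}
Let $r\ge1$, let $B$ be a box with sides at most $2r$, and let
$D\subseteq\partial B$. Let $f$ be a real function on $B$ that does not depend on
the edges in $D$. Suppose that $|\cov_{B,\delta}(f,h)|\le\eta$ for all $\delta$
and all local functions $h$ on $B$ with $|h|\le1$ that are supported on an edge
of $D$. Then
\[
|\avg{f}_{B,\delta'}-\avg{f}_{B,\delta}|\le Lr^{d-1}\eta
\]
whenever $\delta$ and $\delta'$ agree on $\partial B\setminus D$. If
$D=\partial B\setminus\partial\Lambda$ for a box $\Lambda\supseteq B$, then also
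\[
\|\avg{f}_B-\avg{f}_\Lambda\|_\infty\le Lr^{d-1}\eta.
\]
\end{lmm}

\begin{proof}
First let $\delta$ and $\delta'$ differ at a single edge $u\in D$. Define
$h(\omega):=e^{\beta H_B(\omega)-\beta H_B(\omega')}$, where $\omega'$ is
$\omega$ with $\omega_u$ replaced by $\delta'_u$. This is a local function on $B$
supported on $u$, with values in $[1/A,A]$. As $f$ does not depend on $u$,
\[
\avg{f}_{B,\delta'}-\avg{f}_{B,\delta}
=\frac{\avg{fh}_{B,\delta}}{\avg{h}_{B,\delta}}-\avg{f}_{B,\delta}
=\frac{\cov_{B,\delta}(f,h)}{\avg{h}_{B,\delta}},
\]
and this is at most $A^2\eta$ in absolute value. The box has $2d$ faces, each
with at most $(3r)^{d-1}$ lattice points, so $|D|\le2d^2(3r)^{d-1}$. Changing the
edges of $D$ one at a time proves the first bound. The second follows because, by
\eqref{markov}, $\avg{f}_{\Lambda,\delta}$ is an average of
$\avg{f}_{B,\delta'}$ over configurations $\delta'$ that agree with $\delta$ on
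$\partial\Lambda$.
\end{proof}

\section{Doubling in a slab}\label{doublingsec}

Assume from now on that the theory satisfies Definition~\ref{decaydef}. Let
$N\ge4$ be an even integer. Call a box
$\Lambda=[0,N]\times I_2\times\cdots\times I_d$ \emph{wide} if each $I_j$ has
length at least $N$. For an edge $e$ of $\Lambda$ with lower endpoint $x$, and an
integer $r\ge1$, define the box
\[
\Lambda(e,r):=\{z\in\Lambda:|z_j-x_j|\le r\text{ for }2\le j\le d\}.
\]
If $\Lambda$ is wide and $r\ge N$, then $\Lambda(e,r)$ is wide and has sides at
most $2r$. Note also that a local function on $\Lambda$ supported on $e$ is a
function on $\Lambda(e,1)$. Let
\[
\phi(r):=\sup\|\avg{f}_{\Lambda(e,r)}-\avg{f}_\Lambda\|_\infty,
\]
where the supremum is over all wide boxes $\Lambda$, all edges $e$ of $\Lambda$,
and all local functions $f$ on $\Lambda$ supported on $e$ with $|f|\le1$. For
such $\Lambda$, $e$ and $f$, and any real $g$ that does not depend on the
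interior edges of $\Lambda(e,r)$, the Markov property gives
\begin{equation}\label{covid}
\cov_{\Lambda,\delta}(f,g)
=\bigl\langle(\avg{f}_{\Lambda(e,r)}-\avg{f}_\Lambda)\,g\bigr\rangle_{\Lambda,\delta},
\end{equation}
and therefore
\begin{equation}\label{covbound}
|\cov_{\Lambda,\delta}(f,g)|\le\phi(r)\|g\|_\infty.
\end{equation}
The decay hypothesis enters only through the following bound at the initial
scale.

\begin{lmm}\label{startlmm}
We have $\phi(N)\le LN^{d-1}K_1e^{-K_2(N-1)/2}$.
\end{lmm}

\begin{proof}
Take $\Lambda$, $e$, $x$ and $f$ as above. The sides of $\Lambda(e,N/2)$ are at
most $N$ and those of $\Lambda$ are at least $N$, so there is a cube $B$ of side
$N$ with $\Lambda(e,N/2)\subseteq B\subseteq\Lambda$. Since $x\in B$, we have
$B\subseteq\Lambda(e,N)$. Any edge $u\in\partial B\setminus\partial\Lambda$ lies
in a face $z_j=t$ of $B$, with $j\ge2$ and $t$ in the interior of $I_j$. The
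inclusion $\Lambda(e,N/2)\subseteq B$ forces $|t-x_j|\ge N/2\ge2$. So $f$ does
not depend on $u$, and the midpoints of $e$ and $u$ are at least $(N-1)/2$ apart.
By Definition~\ref{decaydef} and Lemma~\ref{bdrylmm},
\[
\|\avg{f}_B-\avg{f}_\Lambda\|_\infty\le LN^{d-1}K_1e^{-K_2(N-1)/2}.
\]
To finish, apply $\avg{\cdot}_{\Lambda(e,N)}$. This operation turns $\avg{f}_B$
into $\avg{f}_{\Lambda(e,N)}$, fixes $\avg{f}_\Lambda$, and does not increase the
supremum norm.
\end{proof}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\fill[black!10] (3,0) rectangle (7,1.5);
\fill[black!28] (7,0) rectangle (9,1.5);
\draw (0,0) rectangle (11,1.5);
\draw[very thick] (1,0) rectangle (9,1.5);
\draw (3,0) -- (3,1.5);
\draw (7,0) -- (7,1.5);
\draw[line width=3pt] (5,0.8) -- (5,1.2);
\draw[line width=3pt] (9,0.8) -- (9,1.2);
\node at (5.3,1) {$e$};
\node at (9.3,1) {$u$};
\node at (5,0.35) {$B(e,r)$};
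\node at (8,0.35) {$B(u,r)$};
\node at (1.4,0.35) {$B$};
\node at (10.6,0.35) {$\Lambda$};
\node at (-0.35,0.75) {$N$};
\draw[<->] (5,-0.25) -- (9,-0.25);
\node at (7,-0.55) {$2r$};
\end{tikzpicture}
\caption{Each shaded box inside $B=\Lambda(e,2r)$ contributes a factor
$\phi(r)$.\label{doublepic}}
\end{center}
\end{figure}

We now come to the key step.

\begin{lmm}\label{doublelmm}
For every integer $r\ge N$, we have $\phi(2r)\le L(2r)^{d-1}\phi(r)^2$.
\end{lmm}

\begin{proof}
Take $\Lambda$, $e$, $x$ and $f$ as above, and let $B:=\Lambda(e,2r)$, a wide box
with sides at most $4r$. Let $u\in\partial B\setminus\partial\Lambda$, and let
$h$ be a local function on $B$ supported on $u$ with $|h|\le1$. The edge $u$ lies
in a hyperplane $z_j=x_j\pm2r$ with $j\ge2$. So $f$ does not depend on $u$, and
the boxes $B(e,r)$ and $B(u,r)$ have disjoint interiors (see
Figure~\ref{doublepic}). Put
\[
g:=\avg{f}_{B(e,r)}-\avg{f}_B.
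\]
Then $\|g\|_\infty\le\phi(r)$, and $g$ has mean zero under each $\mu_{B,\delta}$.
Since $h$ does not depend on the interior edges of $B(e,r)$, identity
\eqref{covid} in the box $B$ gives
\[
\cov_{B,\delta}(f,h)=\avg{gh}_{B,\delta}=\cov_{B,\delta}(h,g).
\]
Now $g$ depends only on the boundary edges of $B(e,r)$ and of $B$, and none of
these is interior to $B(u,r)$. So \eqref{covbound}, applied to the local function
$h$, bounds the last covariance in absolute value by
$\phi(r)\|g\|_\infty\le\phi(r)^2$. Lemma~\ref{bdrylmm} now yields
$\|\avg{f}_B-\avg{f}_\Lambda\|_\infty\le L(2r)^{d-1}\phi(r)^2$.
\end{proof}

\begin{cor}\label{decaycor}
If $N$ is a large enough even integer, then $\phi(r)\le e^{-r/N}$ for all $r$ of
the form $2^kN$, $k\ge0$.
\end{cor}

\begin{proof}
Let $\psi(r):=L(4r)^{d-1}\phi(r)$. Lemma~\ref{doublelmm} says that
$\psi(2r)\le\psi(r)^2$ for $r\ge N$. As $L$ does not depend on $N$,
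Lemma~\ref{startlmm} gives $\psi(N)\le e^{-1}$ for large $N$. Hence
$\phi(2^kN)\le\psi(2^kN)\le e^{-2^k}$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}

Fix $N$ as in Corollary~\ref{decaycor}. Take integers $s\ge0$ and $R\ge s+N$, and
a real function $f$ with $|f|\le1$ that depends only on the edges contained in
$[0,N]\times[-s,s]^{d-1}$. Choose $r=2^kN$ with $(R-s)/2<r\le R-s$. Let $D$ be
the set of boundary edges of the wide box $S_R$ that are not in its top or bottom
face. Each $u\in D$ lies in a hyperplane $z_j=\pm R$ with $j\ge2$, so $f$ depends
neither on $u$ nor on the interior edges of $S_R(u,r)$. By \eqref{covbound}, the
hypothesis of Lemma~\ref{bdrylmm} holds with $\eta=\phi(r)\le e^{-(R-s)/(2N)}$.
Therefore
\begin{equation}\label{slabmix}
|\avg{f}_{S_R,\delta'}-\avg{f}_{S_R,\delta}|\le LR^{d-1}e^{-(R-s)/(2N)}
\end{equation}
whenever $\delta$ and $\delta'$ agree on the top and bottom faces of $S_R$. Both
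assertions of the theorem will come from this inequality.

Let $\mu$ and $\mu'$ be Gibbs measures on $S$ with the same boundary condition.
Integrating \eqref{slabmix} against $d\mu(\delta)\,d\mu'(\delta')$, using
\eqref{markov} and letting $R\to\infty$, we get $\int f\,d\mu=\int f\,d\mu'$.
Since $s$ and $f$ are arbitrary, $\mu=\mu'$. Taking $\mu'$ to be the image of
$\mu$ under a center transform shows that center symmetry is unbroken.

Next, suppose that $\pi$ is nontrivial on the center, and let $\zeta$, $c$,
$\tau$, $P$ and $\ve(R)$ be as in Section~\ref{proof1}. By \eqref{equivariance},
$\avg{P}_{S_R,\tau\delta}=c\avg{P}_{S_R,\delta}$. Apply \eqref{slabmix} with
$s=0$, $\delta'=\tau\delta$ and $f=\Re(v^*Pw)$, and take the supremum over
$\delta$ and over unit vectors $v,w\in\cc^m$. This gives
\begin{equation}\label{largeR}
|1-c|\,\ve(R)\le LR^{d-1}e^{-R/(2N)}\quad\text{for }R\ge N.
\end{equation}

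For small $R$ we use a single edge, as in proofs of the perimeter law
\cite{sy82,chatterjee21}. Under $\mu_{S_R,\delta}$, the conditional law of
$\omega_{e_1}$ given all other edges has a density $\rho\ge1/A$ with respect to
normalized Haar measure $d\gamma$ on $G$. The substitution
$\gamma\mapsto\zeta\gamma$ shows that $\int\pi(\gamma)\,d\gamma=0$, and so
\[
\biggl\|\int\pi(\gamma)\rho(\gamma)\,d\gamma\biggr\|
=\biggl\|\int\pi(\gamma)\Bigl(\rho(\gamma)-\frac1A\Bigr)d\gamma\biggr\|
\le1-\frac1A.
\]
The remaining factors of $P$ are unitary and do not involve $e_1$. Hence
$\ve(R)\le1-1/A$ for all $R\ge1$. Together with \eqref{largeR}, this provides a
$\kappa>0$ such that $\ve(R)\le e^{-\kappa R}$ for all $R\ge1$.

Finally, take any Gibbs measure on $\zz^d$ and any rectangular loop $\ell$ with
sides $R\le T$. If $T\ge N$, Lemma~\ref{stacklmm} gives
$|\avg{W_\ell}|\le me^{-\kappa RT/(2N)}$. If $T<N$, then $RT<N^2$ and
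$|\avg{W_\ell}|\le m$. In both cases \eqref{arealaw} holds with
$C_1=me^{\kappa N/2}$ and $C_2=\kappa/(2N)$. This proves
Theorem~\ref{main2}.\qed

\medskip
Definition~\ref{decaydef} was used only to obtain $\psi(N)\le e^{-1}$. The
conclusions of Theorem~\ref{main2} therefore hold as soon as, for a single even
$N\ge4$, the covariances in that definition are at most
$e^{-1}L^{-2}(2N)^{-(2d-2)}$ in absolute value whenever $B$ has side $N$ and
$\dist(f,g)\ge(N-1)/2$. In particular, exponential decay may be replaced by
polynomial decay with any exponent greater than $2d-2$.

\end{document}
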